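\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Two Cyclic Orbifolds at Central Charge 72]
{A Holomorphic Vertex Operator Algebra of Central Charge 72 from Two Cyclic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gem\"unden and Keller that there is a tame holomorphic vertex operator algebra of central charge $72$ whose subspaces of weight $1$, $2$ and $3$ have dimensions $0$, $12$ and $200$. We start from Nebe's extremal lattice and take a cyclic orbifold of order $7$, followed by one of order $78$. The three dimensions are then counted by hand. No theory of non-Abelian orbifolds is needed.
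\end{abstract}

\maketitle

\section{Introduction}
This article concerns holomorphic vertex operator algebras (VOAs) $V=\bigoplus_n V_{(n)}$ with few light states, meaning that the first few spaces $V_{(n)}$ are small. At central charge $72$ the least conceivable dimensions in weights $1,2,3$ are $0,1,1$, those of a hypothetical extremal VOA \cite{Hoh,Wit}. Gem\"unden and Keller approached these values by orbifolding the VOA of Nebe's extremal lattice \cite{Neb}. A cyclic group gave them $0,36,408$ \cite{GK19}, and a non-Abelian group gave the following result. As in their work, \emph{tame} stands for simple, rational, $C_2$-cofinite, self-contragredient and of CFT-type.

\begin{thm}[\cite{GK21}]\label{thmmain}
Some tame holomorphic VOA $V$ of central charge $72$ satisfies
\[
\dim V_{(1)}=0\ ,\qquad \dim V_{(2)}=12\ ,\qquad \dim V_{(3)}=200\ .
\]
\end{thm}

The proof in \cite{GK21} uses a group $G=\Z_7\rtimes\Z_{78}$ of lattice automorphisms, found with MAGMA. To lift $G$ to the VOA, an obstruction is derived from Smith normal forms and checked for the group at hand. The existence of the orbifold then rests on the description of the modules of the fixed point VOA by a twisted Drinfeld double, on a computation in $H^3(G,U(1))$, and on the extension theory of Evans and Gannon \cite{EG}. Its character is assembled from three cyclic orbifold characters computed by machine.

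We keep this lattice and this group, and replace each step of the argument. The lift exists because $G$ is the product of $\{\pm1\}$ and a group of odd order. To construct the VOA we apply the cyclic orbifold theorem of van Ekeren, M\"oller and Scheithauer \cite{EMS} twice, first to $\Z_7$ and then to $\Z_{78}$. The main observation is that a generator of $\Z_{78}$ moves every sector that the first orbifold removes, and every sector that it adds. Its graded trace is therefore the same before and after that orbifold, and so is the level matching condition. Finally, each twisted module that contributes in weight at most $3$ has a single ground state. The dimensions then come from counting monomials of degree at most three, in the form
\[
12=\tfrac13\cdot 36\ ,\qquad 200=\tfrac13\,(72+72+168+96)+16+48\ .
\]

We quote cyclic orbifold theory \cite{DLM,EMS}, standard facts on lattice VOAs and their twisted modules \cite{FLM,Lep,DL,BK}, and the existence of Nebe's lattice. The proof in \cite{GK21} needs these as well. Our one additional input is the usual criterion for extending an automorphism to a simple current extension \cite{Shi}. Nebe verified the minimum of her lattice by computer; no other machine calculation enters.

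Several of our ideas have precedents. Orbifolding by a solvable group in stages, and writing a non-Abelian orbifold partition function in terms of cyclic ones, are old devices in physics \cite{Gin88,Gin90}. Abe, Lam and Yamada \cite{ALY} studied an orbifold of prime order by decomposing it under the fixed point VOA of a larger cyclic group, as we do in section~\ref{s:iterated}. Our formula \eqref{eq:char} is a rearrangement of the character formula for semidirect products in \cite{GK21}, and the numbers $36$ and $408$ in lemma~\ref{lem:N} were found in \cite{GK19}. Both are proved here independently.

Section~\ref{s:cyclic} states the general results we quote, and section~\ref{s:iterated} carries out the two orbifolds. Section~\ref{s:lifting} constructs the group. Sections~\ref{s:twisted} and~\ref{s:twining} determine the light states of the twisted modules and the group action on them. In section~\ref{s:count} we count these states and prove theorem~\ref{thmmain}.

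\section{Cyclic orbifolds and extensions}\label{s:cyclic}

\subsection{Twisted modules}
In this section and the next, $V$ is a tame holomorphic VOA whose central charge $c$ is divisible by $24$, and $q=e^{2\pi i\tau}$. For $x\in\Aut(V)$ of finite order put
\[
T(1,x;\tau)=\tr_V x\,q^{L_0-c/24}\ .
\]
By \cite{DLM} there is a unique irreducible $x$-twisted module $W_x$, and
\begin{equation}\label{eq:DLM}
\ch W_x(\tau)\ \text{ is a non-zero multiple of }\ T(1,x;-1/\tau)\ .
\end{equation}
We write $\rho_x$ for its lowest weight. Our convention is that if $xv=e^{2\pi i r}v$, then the modes $v_k$ on $W_x$ have $k\in -r+\Z$.

\subsection{Cyclic orbifolds}
\begin{defn}
A finite cyclic group $C=\langle g\rangle<\Aut(V)$ is \emph{admissible} if $|C|\rho_g\in\Z$ (type $0$, or level matching) and $\rho_x>0$ for all $1\neq x\in C$.
\end{defn}

\begin{thm}[{\cite[Section 5]{EMS}}]\label{thm:EMS}
Let $C$ be admissible. There are weight-preserving linear representations $\phi_x$ of $C$ on the modules $W_x$, $x\in C$, with $\phi_1(y)=y$ and $\phi_x(y)v_k\phi_x(y)^{-1}=(yv)_k$, such that the following hold.
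\begin{enumerate}
\item[(a)] We have $\phi_x(x)=e^{2\pi iL_0}$, and the twining characters $T_C(x,y;\tau)=\tr_{W_x}\phi_x(y)q^{L_0-c/24}$ satisfy
\begin{equation}\label{eq:mod}
T_C\Big(x,y;\frac{\alpha\tau+\beta}{\gamma\tau+\delta}\Big)=T_C(x^\alpha y^\gamma,x^\beta y^\delta;\tau)\ ,\qquad
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in \mathrm{SL}_2(\Z)\ .
\end{equation}
\item[(b)] For a character $\chi$ of $C$ let $W_{x,\chi}$ be the $\chi$-eigenspace of $\phi_x$. These spaces are the irreducible $V^C$-modules. They are pairwise non-isomorphic, with fusion rules $W_{x,\chi}\times W_{x',\chi'}=W_{xx',\chi\chi'}$.
\item[(c)] The $V^C$-module $V^{orb(C)}=\bigoplus_{x\in C}W_{x,1}$ is a $C$-graded tame holomorphic VOA extending $V^C$. Its character is $\frac1{|C|}\sum_{x,y\in C}T_C(x,y;\tau)$.
\end{enumerate}
\end{thm}

We often omit $\tau$ from the notation.

\begin{lem}\label{lem:det}
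A family of functions $F(x,y;\tau)$, $x,y\in C$, that transforms as in \eqref{eq:mod} is determined by its members $F(1,y;\tau)$.
\end{lem}
\begin{proof}
The pair $(g^i,g^j)$ lies in the $\mathrm{SL}_2(\Z)$-orbit of $(1,g^{\gcd(i,j)})$.
\end{proof}

\subsection{Extending automorphisms}
If $W$ is a module and $f$ an automorphism of a VOA, then $W\circ f$ denotes the space $W$ with vertex operators $Y_W(fv,z)$. The next result is a consequence of the uniqueness of simple current extensions \cite[Proposition 5.3]{DM}.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.2]{Shi}}]\label{thm:ext}
Let $U=\bigoplus_{u\in P}U_u$ be a simple VOA graded by a finite Abelian group $P$, where the $U_1$-modules $U_u$ are non-zero and have fusion rules $U_u\times U_{u'}=U_{uu'}$. Let $f\in\Aut(U_1)$. If $W\mapsto W\circ f$ permutes the isomorphism classes of the $U_u$, then $f$ extends to an automorphism of $U$. Any two extensions differ by a character $\sigma$ of $P$, acting on $U_u$ as the scalar $\sigma(u)$.
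\end{thm}

\section{Iterated cyclic orbifolds}\label{s:iterated}
Let $G=P\rtimes H<\Aut(V)$ be non-Abelian, where $P$ has prime order $p$ and $H$ is cyclic of order $n$ prime to $p$. Let $Z$ be the centralizer of $P$ in $H$, and let $N$ be the cyclic group $P\times Z$.

\begin{prop}\label{prop:iterated}
If $P$, $N$ and $H$ are admissible, then there is a tame holomorphic VOA $\widetilde V$ of central charge $c$ with
\begin{equation}\label{eq:char}
\ch\widetilde V=\frac{|Z|}{n}\,\ch V^{orb(N)}+D\ ,\qquad
D=\frac1n\sum_{\substack{x,y\in H\\ (x,y)\notin Z\times Z}}T_H(x,y)\ .
\end{equation}
\end{prop}

\begin{proof}
Let $U=V^{orb(P)}=\bigoplus_{u\in P}U_u$, so that $U_1=V^P$. Every $u\neq1$ generates $P$, so by theorem~\ref{thm:EMS}(a) the space $U_u$ is the part of $W_u$ of integral weight. We will let $H$ act on $U$ and take $\widetilde V=U^{orb(H)}$.

\emph{The action.} Let $A$ generate $H$. The module $W_u\circ A$ is irreducible and $A^{-1}uA$-twisted, and has the same grading as $W_u$. Hence $U_u\circ A\cong U_{A^{-1}uA}$. By theorem~\ref{thm:ext}, $A|_{V^P}$ has an extension $\tilde A\in\Aut(U)$, and $\tilde A^n$ is a character of $P$. Replacing $\tilde A$ by $\tilde A^k$ with $k\equiv1\bmod n$ and $k\equiv0\bmod p$, we may assume that $\tilde A^n=1$. This gives an action $y\mapsto\tilde y$ of $H$ on $U$. Since the $U_u$ are irreducible and pairwise non-isomorphic, $\tilde yU_u=U_{yuy^{-1}}$.

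\emph{Its traces.} Suppose first that $y\in H\setminus Z$. Then $y$ fixes no non-trivial element of $P$ and no non-trivial character of $P$. So $\tilde y$ moves every summand $U_u$ other than $V^P$, and $y$ moves every eigenspace of $P$ in $V$ other than $V^P$. Therefore
\begin{equation}\label{eq:out}
\tr_U\tilde y\,q^{L_0-c/24}=\tr_{V^P}y\,q^{L_0-c/24}=T_H(1,y)\ .
\end{equation}

Now let $y\in Z$, and apply theorem~\ref{thm:EMS} to $N$. By part (a), $U_u$ is the subspace of $W_u$ fixed by $\phi_u(P)$. As a $V^N$-module, $U$ is thus the sum of the $W_{u,\chi}$ with $u\in P$ and $\chi|_P=1$. By the fusion rules in part (b), this decomposition is a grading of the VOA $U$. The map $y'=\bigoplus_u\phi_u(y)$ multiplies $W_{u,\chi}$ by $\chi(y)$, so it is an automorphism of $U$. It extends $y|_{V^P}$, whence $\tilde y=\sigma y'$ for a character $\sigma$ of $P$. As $\sigma$ commutes with $y'$ and $\tilde y^n=(y')^n=1$, we get $\sigma^n=1$, and so $\sigma=1$. Projecting onto the $P$-invariants gives
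\begin{equation}\label{eq:in}
\tr_U\tilde y\,q^{L_0-c/24}=\frac1p\sum_{u,u'\in P}T_N(u,u'y)\ .
\end{equation}

\emph{The second orbifold.} For $x,y\in H$ define
\[
F(x,y)=\begin{cases}
\frac1p\sum_{u,u'\in P}T_N(ux,u'y) & \text{if }(x,y)\in Z\times Z\ ,\\[2pt]
T_H(x,y)&\text{otherwise.}
\end{cases}
\]
This family transforms as in \eqref{eq:mod}, because $\mathrm{SL}_2(\Z)$ preserves $Z\times Z$ and $P\times P$. By \eqref{eq:out} and \eqref{eq:in}, $F(1,y)$ is the graded trace of $\tilde y$ on $U$. By \eqref{eq:DLM}, the irreducible $\tilde y$-twisted $U$-module therefore has character proportional to $F(y,1)$.

For $y\neq1$ the function $F(y,1)$ is a combination of traces over modules $W_x$ with $\rho_x>0$. So the $\tilde y$-twisted module has positive lowest weight, and in particular $\tilde y\neq1$. Since $G$ is non-Abelian, $A\notin Z$. Hence $F(A,1)=\ch W_A$, and the $\tilde A$-twisted module has lowest weight $\rho_A$. This lies in $\frac1n\Z$ by theorem~\ref{thm:EMS}(a) for $H$ acting on $V$.

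Thus $H$ is an admissible subgroup of $\Aut(U)$, and $\widetilde V=U^{orb(H)}$ is tame and holomorphic. By lemma~\ref{lem:det} the twining characters of $H$ on the twisted $U$-modules are the $F(x,y)$. So $\ch\widetilde V=\frac1n\sum_{x,y\in H}F(x,y)$, which is \eqref{eq:char}.
\end{proof}

\section{Lifting the group}\label{s:lifting}

\subsection{The lattice}
Let $R$ be the ring of integers of $\Q(\sqrt{-7})$.

\begin{thm}[{\cite[Section 2]{Neb}}]
There are positive definite Hermitian $R$-lattices $B$ and $\Lambda$ of ranks $3$ and $12$, on which $\mathrm{PSL}_2(7)$ and $\mathrm{SL}_2(25)$ respectively act faithfully by $R$-linear isometries, with the following property. Equipped with a multiple of the trace of its Hermitian form, $L=B\otimes_R\Lambda$ is an even unimodular lattice of rank $72$, and $|\alpha|^2\geq8$ for all $0\neq\alpha\in L$.
\end{thm}

Choose $a,h\in\mathrm{PSL}_2(7)$ of orders $7$ and $3$ with $h^{-1}ah=a^2$, and $b\in\mathrm{SL}_2(25)$ of order $13$. Put $\h=L\otimes_\Z\C$ and $\xi_d=e^{2\pi i/d}$, and let $\Phi_d$ be the $d$-th cyclotomic polynomial.

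\begin{lem}\label{lem:basis}
The space $\h$ has a basis $v^{i,j}$, with $i\in\Z_7\setminus\{0\}$ and $j\in\Z_{13}\setminus\{0\}$, such that
\[
av^{i,j}=\xi_7^i\,v^{i,j}\ ,\qquad bv^{i,j}=\xi_{13}^j\,v^{i,j}\ ,\qquad hv^{i,j}=v^{2i,j}\ .
\]
\end{lem}
\begin{proof}
Since $a$ is conjugate to $a^2$, its eigenvalues on $B\otimes_R\C$ are $\zeta,\zeta^2,\zeta^4$ for some primitive $7$th root of unity $\zeta$. Their complex conjugates are the other three primitive roots. Since $\Phi_{13}$ is irreducible over $\Q(\sqrt{-7})$, it is the characteristic polynomial of $b$ on $\Lambda\otimes_R\C$. Now $\h$ is the sum of $L\otimes_R\C$ and its complex conjugate, so each pair of eigenvalues $(\xi_7^i,\xi_{13}^j)$ occurs exactly once. The element $h$ maps the eigenline $(i,j)$ to the eigenline $(2i,j)$. Its orbits on these lines have length $3$ and $h^3=1$, so we can scale the eigenvectors as stated.
\end{proof}

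\subsection{The lift}
From now on $V=V_L$, which is tame and holomorphic with $c=72$. Let $\hat L$ be the central extension of $L$ by $\{\pm1\}$ used to construct $V_L$, and let $O(\hat L)$ be the group of its automorphisms that induce isometries of $L$. By \cite[Proposition 5.4.1 and Corollary 10.4.8]{FLM}, $O(\hat L)$ acts faithfully on $V_L$, and there is an exact sequence
\[
1\to\Hom(L,\{\pm1\})\to O(\hat L)\to\Aut(L)\to1\ .
\]
The group $\langle a,b,h\rangle$ has odd order $273$, so it lifts isomorphically to $O(\hat L)$ by the Schur--Zassenhaus theorem. We use the same letters for the lifts. The isometry $-1$ lifts to the usual involution $\theta:\hat\alpha\mapsto(-1)^{|\alpha|^2/2}\hat\alpha^{-1}$, where $\hat\alpha\in\hat L$ lies over $\alpha$. This formula shows that $\theta$ is central in $O(\hat L)$. We are therefore in the setting of section~\ref{s:iterated}, with
\[
P=\langle a\rangle\cong\Z_7\ ,\qquad H=\langle\theta bh\rangle\cong\Z_{78}\ ,\qquad
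Z=\langle\theta b\rangle\cong\Z_{26}\ ,\qquad N=\langle\theta ab\rangle\cong\Z_{182}\ .
\]

If $x\in N\cup H$ has order $d$, then its characteristic polynomial on $\h$ is
\begin{equation}\label{eq:poly}
\Phi_d(t)^{72/\varphi(d)}\quad\text{if }x\in N\ ,\qquad\qquad
\Phi_m(t^3)^{24/\varphi(m)}\quad\text{if }x\in H\setminus Z,\ d=3m\ .
\end{equation}
Indeed, $\theta ab$ has characteristic polynomial $\Phi_{182}$ by lemma~\ref{lem:basis}, which gives the first case. In the second case $x=zh^{\pm1}$ with $z\in Z$ of order $m$. On the span of each of the $24$ orbits of $h$ on the basis, $z$ is a primitive $m$-th root of unity $\zeta$, and $x$ has characteristic polynomial $t^3-\zeta^3$. All primitive roots occur equally often, and $3\nmid m$.

\section{Light states of the twisted modules}\label{s:twisted}
An element $x\in O(\hat L)$ is a \emph{standard lift} if it fixes $\hat\alpha$ whenever it fixes $\alpha$. Every $x\in N\cup H$ is a standard lift: by \eqref{eq:poly} only $1$ and $h^{\pm1}$ fix a vector $\alpha\neq0$, and an element of odd order cannot send $\hat\alpha$ to $-\hat\alpha$.

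For a standard lift $x$, let $\pi_x$ be the orthogonal projection onto its fixed space in $\h$. The construction of \cite{Lep,DL,BK} gives
\begin{equation}\label{eq:W}
W_x=M_x\otimes\C[\pi_xL]\otimes\Omega_x\ .
\end{equation}
Here $M_x$ is the symmetric algebra on the modes $v_{-r}$ with $r>0$, $v\in\h$ and $xv=e^{2\pi ir}v$. The mode $v_{-r}$ has weight $r$, and $\beta\in\pi_xL$ has weight $|\beta|^2/2$. The space $\Omega_x$ of ground states has dimension and weight
\begin{equation}\label{eq:ground}
\dim\Omega_x=[L\cap\ker\pi_x:(1-x)L]^{1/2}\ ,\qquad \rho_x=3-\frac1{24}\sum_k\frac{n_k}{k}\ ,
\end{equation}
where $\prod_k(t^k-1)^{n_k}$ is the characteristic polynomial of $x$ on $\h$.

\begin{lem}\label{lem:rho}
Let $x\in N\cup H$ have order $d$, and let $\mu$ be the M\"obius function. Then
\[
\rho_x=3-\frac{3\mu(d)}d\quad\text{if }x\in N\ ,\qquad\qquad
\rho_x=3+\frac{\mu(d)}d\quad\text{if }x\in H\setminus Z\ .
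\]
In particular $\rho_x>2$ for $x\neq1$, and $P$, $N$ and $H$ are admissible.
\end{lem}
\begin{proof}
We have $\Phi_m(t)=\prod_{k\mid m}(t^k-1)^{\mu(m/k)}$, and $\sum_{k\mid m}\mu(m/k)/k=\mu(m)\varphi(m)/m$ for squarefree $m$. Now insert \eqref{eq:poly} into \eqref{eq:ground}.
\end{proof}

Let $X_x$ be the subspace of $W_x$ of weight $3$. When $x$ is understood, $\h_j$ denotes its $\xi_d^j$-eigenspace in $\h$.

\begin{lem}\label{lem:X}
Let $x\in N\cup H$ have order $d$. Then $X_x=0$ unless $d\in\{1,14,26,91,3,78\}$. In these six cases $\dim\Omega_x=1$ and
\begin{equation}\label{eq:X}
X_x=\begin{cases}
\big(\h_3\oplus(\h_2\otimes\h_1)\oplus S^3\h_1\big)\otimes\Omega_x&\text{if }d=1,14,26,91\ ,\\
\h_1\otimes\Omega_x&\text{if }d=3,78\ .
\end{cases}
\end{equation}
\end{lem}
\begin{proof}
By lemma~\ref{lem:rho}, $3-\rho_x$ equals $3/d$ in the first line of \eqref{eq:X}, equals $1/d$ in the second, and is negative for all other $d$. In view of \eqref{eq:W}, it remains to show in the six cases that $\dim\Omega_x=1$, and that $|\beta|^2/2>3-\rho_x$ for all $0\neq\beta\in\pi_xL$.

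For $d=1$ this holds because $L$ has minimum $8$. For $d=14,26,91,78$ we have $\pi_x=0$, so the index in \eqref{eq:ground} is $\det(1-x)$. This equals $1$ by \eqref{eq:poly}, since $\Phi_{14}(1)=\Phi_{26}(1)=\Phi_{91}(1)=1$.

For $d=3$ we have $x=h^{\pm1}$, so $3\pi_x=1+h+h^2$ and $(1-x)L=(1-h)L$. If $0\neq\beta\in\pi_xL$, then $3\beta\in L$, and hence $|\beta|^2/2\geq4/9>1/3$. Put $s=a+a^{-1}$, acting on $L$. Then $\sum_{k=0}^2h^{-k}sh^k=a+a^2+\dots+a^6=-1$. So every $\alpha\in L\cap\ker\pi_x$ satisfies
\[
-\alpha=\sum_{k=0}^2h^{-k}sh^k\alpha\equiv s(1+h+h^2)\alpha=0\pmod{(1-h)L}\ ,
\]
and the index is again $1$.
\end{proof}

\section{Phases of the twining characters}\label{s:twining}
Let $C$ be $N$ or $H$, and let $x\in C$ have one of the six orders $d$ in lemma~\ref{lem:X}. The representation $\phi_x$ of theorem~\ref{thm:EMS} acts on the line $\Omega_x$ by a character $\lambda_x$ of $C$, and $\lambda_x(y)$ is the leading coefficient of $T_C(x,y)$. Since $\phi_x(y)v_{-r}\phi_x(y)^{-1}=(yv)_{-r}$, the action of $y$ on \eqref{eq:X} is its natural action on the spaces $\h_j$, multiplied by $\lambda_x(y)$. Clearly $\lambda_1=1$. Modular invariance determines the other phases that we need.

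\begin{lem}\label{lem:phase}
If the order of $y\in C$ is odd and prime to $d$, then $\lambda_x(y)=1$. If $d=91$, then $\lambda_x(\theta)=1$.
\end{lem}
\begin{proof}
The group $O(\hat L)$ preserves the $\Q$-form of $V_L$ spanned by the vectors $(\alpha_1)_{-k_1}\cdots(\alpha_l)_{-k_l}\hat\alpha$ with $\alpha_i\in L$ and $\hat\alpha\in\hat L$, so its traces are rational. For $k$ prime to $|C|$ we therefore have $T(1,w^k)=T(1,w)$ for all $w\in C$. By lemma~\ref{lem:det} it follows that $T_C(x^k,y^k)=T_C(x,y)$. Since $|C|$ is squarefree, we may take $k\equiv1\bmod d$ and $k\equiv-1\bmod |C|/d$. This gives $T_C(x,y^{-1})=T_C(x,y)$, so $\lambda_x(y)^2=1$. As $y$ has odd order, $\lambda_x(y)=1$.

Now let $d=91$, so that $C=N$, and write $x=w^2$ with $w$ of order $91$. Each of the elements $y=w,\theta w,x$ has no fixed vector in $\h$, so $T(1,y)=q^{-3}\prod_{k\geq1}\det(1-q^ky)^{-1}$. Hence
\[
T(1,w;\tau)\,T(1,\theta w;\tau)=T(1,x;2\tau)\ .
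\]
Replace $\tau$ by $\tau/(2\tau+1)$, which replaces $\tau'=2\tau$ by $\tau'/(\tau'+1)$. By \eqref{eq:mod} we obtain
\[
T_N(x,w;\tau)\,T_N(x,\theta w;\tau)=T_N(x,x;2\tau)\ .
\]
The leading coefficients give $\lambda_x(w)^2\lambda_x(\theta)=\lambda_x(x)=\lambda_x(w)^2$.
\end{proof}

\section{The example with $c=72$}\label{s:count}
We now evaluate the two terms of \eqref{eq:char} through order $q^0$. Both are series in integral powers of $q$, so only states of integral weight matter. By lemma~\ref{lem:rho}, an element $x\neq1$ contributes only to the constant term, through $X_x$. Note that $\phi_x(x)=e^{2\pi iL_0}$ is the identity on $X_x$. We compute traces on symmetric powers from $\sum_k t^k\tr_{S^kE}y=\det_E(1-ty)^{-1}$.

\begin{lem}\label{lem:N}
$\ch V^{orb(N)}=q^{-3}+36q^{-1}+408+\mathcal O(q)$.
\end{lem}
\begin{proof}
We count the $N$-invariants in $W_x$ according to the order $d$ of $x$, using lemmas~\ref{lem:X} and~\ref{lem:phase}.

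\emph{Order $1$.} The subspaces of $V_L$ of weights $1$, $2$ and $3$ are $\h$, $\h\oplus S^2\h$ and $\h\oplus(\h\otimes\h)\oplus S^3\h$. The involution $\theta$ acts as $-1$ on $\h$ and $S^3\h$. A generator of $N$ has $72$ distinct eigenvalues on $\h$, which form $36$ inverse pairs. So $S^2\h$ contributes $36$ invariants in weight $2$, and $\h\otimes\h$ contributes $72$ in weight $3$.

\emph{Order $91$.} Here $N=\langle x\rangle\times\langle\theta\rangle$, and $\h_1,\h_2,\h_3$ are lines. The $\theta$-invariant part of $X_x$ is the line $\h_2\otimes\h_1\otimes\Omega_x$. The $72$ elements of this order contribute $72$.

\emph{Orders $14$ and $26$.} Here $N=\langle x\rangle\times K$, where $K$ has prime order $\ell=13$ or $\ell=7$ respectively. We have $\h_2=0$, and each of $\h_1$ and $\h_3$ is the sum of the $\ell-1$ non-trivial characters of $K$. So only $S^3\h_1$ contains invariants. For $1\neq y\in K$ we have $\det_{\h_1}(1-ty)^{-1}=(1-t)/(1-t^\ell)$, so $y$ has trace $0$ on $S^3\h_1$. The invariants thus have dimension $\frac1\ell\binom{\ell+1}3$, which is $28$ for $d=14$ and $8$ for $d=26$. There are $6$ elements of order $14$ and $12$ of order $26$, and they contribute $168$ and $96$.

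The constant term is $72+72+168+96=408$.
\end{proof}

\begin{lem}\label{lem:D}
$D=\frac23q^{-3}+64+\mathcal O(q)$.
\end{lem}
\begin{proof}
We split the sum in \eqref{eq:char} according to $x$, again using lemmas~\ref{lem:X} and~\ref{lem:phase}. If $x\in Z$, then $y$ runs over the $52$ elements of $H\setminus Z$. Otherwise $y$ runs over all of $H$.

\emph{The term $x=1$.} By \eqref{eq:poly}, $\det_\h(1-ty)$ is a polynomial in $t^3$. Since $L$ has minimum $8$,
\[
T(1,y)=q^{-3}\prod_{k\geq1}\det(1-q^ky)^{-1}+\mathcal O(q)=q^{-3}+\tr_{S^3\h}y+\mathcal O(q)\ .
\]
The constant terms for $y$ and $\theta y$ cancel, so the contribution is $\frac{52}{78}q^{-3}+\mathcal O(q)$.

\emph{The terms $1\neq x\in Z$.} Only the $12$ elements of order $26$ have $X_x\neq0$. Each generates $Z$, so $y$ acts on $X_x=(\h_3\oplus S^3\h_1)\otimes\Omega_x$ as $h$ or $h^{-1}$. By lemma~\ref{lem:basis}, these permute the six basis vectors of $\h_1$, and those of $\h_3$, in two $3$-cycles. Their trace on $\h_3$ is $0$. Their trace on $S^3\h_1$ is the coefficient of $t^3$ in $(1-t^3)^{-2}$, which is $2$. The contribution is $12\cdot\frac{52}{78}\cdot2=16$.

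\emph{The terms $x\notin Z$.} Each contributes the dimension of the $H$-invariants in $X_x$. For $d=3$ this is $0$, because $b$ has no fixed vector in $\h_1$. For $d=78$ we have $H=\langle x\rangle$, so all of $X_x$ is invariant. Its dimension is $2$, the multiplicity of $\xi_{78}$ as a root of $\Phi_{26}(t^3)^2$. The $24$ elements of order $78$ contribute $48$.

The constant term is $16+48=64$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmmain}]
By lemma~\ref{lem:rho} and proposition~\ref{prop:iterated}, $\widetilde V=(V_L^{orb(P)})^{orb(H)}$ is a tame holomorphic VOA of central charge $72$. Since $|Z|/|H|=\frac13$, lemmas~\ref{lem:N} and~\ref{lem:D} give
\[
\ch\widetilde V=\tfrac13\big(q^{-3}+36q^{-1}+408\big)+\tfrac23q^{-3}+64+\mathcal O(q)
=q^{-3}+12q^{-1}+200+\mathcal O(q)\ .\qedhere
\]
\end{proof}

\end{document}
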